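\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Missing Sums and Differences via Two Infinite Fringes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that the proportion of subsets of $\{0,1,\dots,n\}$ with more sums than differences tends to a limit $\rho>4.28\times10^{-4}$. We give a short proof of convergence by cutting the random subset out of two infinite random sets. The proof identifies the limit and gives an exponential rate. Together with a construction from a few intervals, it also proves in full Zhao's generalization to prescribed numbers of missing sums and differences.

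We reduce the numerical bound to the evaluation of one explicit finite sum. By hand, this gives $\rho>6.6\times10^{-5}$. For the constant $4.28\times10^{-4}$ we rely on the output of Zhao's computer calculation, which we have not repeated.
\end{abstract}

\section{Introduction}

For sets $X$ and $Y$ of integers, write $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$. A finite set $S$ has \emph{more sums than differences}, or is an \emph{MSTD set}, if $|S+S|>|S-S|$. The standard example, attributed to Conway, is $\{0,2,3,4,7,11,12,14\}$.

Let $\rho_n$ denote the fraction of the subsets of $\{0,1,\dots,n\}$ that are MSTD. Martin and O'Bryant \cite{MO} proved that $\rho_n\ge2\times10^{-7}$ for $n\ge14$, and conjectured that $\rho_n$ converges. Zhao \cite[Theorem 1.2]{Zhao} confirmed this.

\begin{theorem}[Zhao]\label{thm:main}
The limit $\rho=\lim_{n\to\infty}\rho_n$ exists and is greater than $4.28\times10^{-4}$.
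\end{theorem}

Our aim is to simplify the proof. We show that $\rho$ exists and that $\rho\ge Q_h$ for every $h$, where $Q_h$ is the finite sum \eqref{eq:Q}. The only outside result needed for this is Harris's inequality. The theorem then comes down to the inequality $Q_{37}>4.28\times10^{-4}$ between two rational numbers.

That last inequality requires a machine, and we have made no new computation. We deduce it from the total reported by Zhao's program. \emph{On this one point we fall short of an independent proof of Theorem~\ref{thm:main}.} The bound that we prove with no computer input is $\rho>6.6\times10^{-5}$.

Zhao also treated more general conditions. For $S\subseteq\{0,1,\dots,n\}$, record the numbers of missing sums and missing differences as
\[
 \lambda(S)=\bigl(2n+1-|S+S|,\ 2n+1-|S-S|\bigr).
\]
Put $\NN=\{0,1,2,\dots\}$. For $\Lambda\subseteq\NN^2$, let $\rho_n^\Lambda$ be the fraction of these sets $S$ with $\lambda(S)\in\Lambda$. We give a complete and self-contained proof of the following result.

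\begin{theorem}\label{thm:gen}
There is a probability distribution $(\rho^{s,d})$ on $\NN^2$ such that, for every $\Lambda\subseteq\NN^2$ and every $n\ge1$,
\[
 \Bigl|\rho_n^\Lambda-\sum_{(s,d)\in\Lambda}\rho^{s,d}\Bigr|\le(2n+24)\left(\frac34\right)^{n/4}.
\]
Moreover, $\rho^{s,d}>0$ if and only if $d$ is even.
\end{theorem}

This contains \cite[Theorem 1.3]{Zhao}, where positivity is quoted from Hegarty \cite[Theorem 8]{Hegarty}. It also bounds the rate of convergence, which is the subject of Question 3 in \cite[Section 6]{Zhao}.

Our proof, like the earlier ones, rests on Martin and O'Bryant's observation that only the two ends, or \emph{fringes}, of a random set matter. The estimates for a single missing sum or difference are also theirs \cite[Section 2]{MO}. For sums alone, Lazarev, Miller, and O'Bryant \cite{LMO} described the limit by means of infinite random sets (see also Inglis \cite{Inglis}). We apply their idea to sums and differences together. Harvey-Arnold, Miller, and Peng \cite{HMP} gave a short proof of convergence for differences alone.

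The simplest earlier proof known to us that $\rho$ exists and is positive is due to He, Daniewski, and Miller \cite[Section 2]{HDM}. They work with a more general Markov model and prove no numerical bound. They fix the length of the fringes and take a double limit. For positivity they then estimate the middle sums and differences a second time, conditionally on the fringes. With infinite fringes there is no double limit, and the finite set is examined only once. All later arguments concern three sumsets in $\NN$.

Section~\ref{sec:limit} proves that $\rho$ exists, and Section~\ref{sec:bound} bounds it from below. Section~\ref{sec:gen} proves Theorem~\ref{thm:gen} and does not depend on Section~\ref{sec:bound}. Section~\ref{sec:end} contains closing remarks.

\section{The limit of the proportion of MSTD sets}\label{sec:limit}

The idea is to choose the two fringes before choosing $n$, and to make them infinitely long. Throughout, intervals consist of integers, and $\theta=\sqrt3/2$.

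\subsection{Infinite fringes}

A \emph{gap} of $X\subseteq\NN$ is an element of $\NN\setminus X$. Let $g(X)$ be the number of gaps. Choose $A,B\subseteq\NN$ at random, deciding each membership by an independent fair coin toss.

\begin{lemma}\label{lem:gap}
For each $j\in\NN$, each of $A+A$, $B+B$, and $A+B$ has a gap at $j$ with probability at most $\theta^j$.
\end{lemma}

\begin{proof}
There are more than $j/2$ representations $j=i+(j-i)$ with $0\le i\le j/2$. They involve disjoint sets of tosses, and each is realized with probability at least $1/4$. So all of them fail with probability at most $(3/4)^{j/2}$.
\end{proof}

The expected number of gaps is therefore finite, so
\[
 \lambda_\infty=\bigl(g(A+A)+g(B+B),\ 2g(A+B)\bigr)
\]
lies in $\NN^2$ almost surely.

\subsection{Joining the fringes}

For $n\ge1$, let
\[
 S_n=\bigl(A\cap[0,n/2]\bigr)\cup\bigl(n-(B\cap[0,n/2))\bigr).
\]
Each element of $[0,n]$ is decided by its own toss, so $S_n$ is a uniformly random subset of $[0,n]$.

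\begin{proposition}\label{prop:join}
We have $\PP\bigl(\lambda(S_n)\ne\lambda_\infty\bigr)\le(2n+24)\,\theta^{n/2}$.
\end{proposition}

\begin{proof}
Write $S=S_n$. For $0\le j<n/2$,
\begin{align*}
 j\in S+S&\iff j\in A+A,\\
 2n-j\in S+S&\iff j\in B+B,\\
 \pm(n-j)\in S-S&\iff j\in A+B.
\end{align*}
For example, if $x,y\in[0,n]$, then $y-x=n-j$ means $x+(n-y)=j$, and this forces both $x$ and $n-y$ to be less than $n/2$. Hence $\lambda(S)=\lambda_\infty$ unless one of the following occurs.
\begin{enumerate}
\item One of $A+A$, $B+B$, $A+B$ has a gap $j\ge n/2$. By Lemma~\ref{lem:gap}, this has probability at most $3\theta^{n/2}/(1-\theta)<23\,\theta^{n/2}$.

\item Some $x\in[n/2,3n/2]$ is missing from $S+S$. For each $x$ this has probability at most $\theta^{n/2}$. This follows from the proof of Lemma~\ref{lem:gap} if $x\le n$, and by reflecting $S$ otherwise.

\item Some $x\in[1,n/2]$ is missing from $S-S$. There are more than $n/2$ pairs $\{i,i+x\}\subseteq[0,n]$, and those with a given parity of $\lfloor i/x\rfloor$ are disjoint. So more than $n/4$ of them are disjoint, and for each $x$ the probability is at most $(3/4)^{n/4}=\theta^{n/2}$.
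\end{enumerate}
The difference $0$ is missing only when $S$ is empty, which falls under the second case. The last two cases involve at most $2n+1$ values of $x$ in total, so a union bound finishes the proof.
\end{proof}

A set $S$ is MSTD exactly when the first coordinate of $\lambda(S)$ is smaller than the second. Thus $\rho_n$ converges, and its limit is
\begin{equation}\label{eq:rho}
 \rho=\PP\bigl(g(A+A)+g(B+B)<2g(A+B)\bigr).
\end{equation}
This proves the first assertion of Theorem~\ref{thm:main}.

\section{Bounding the limit}\label{sec:bound}

Replacing $A$ and $B$ by $A-\min A$ and $B-\min B$ lowers both sides of the inequality in \eqref{eq:rho} by $2\min A+2\min B$. The translated sets are distributed as $A$ and $B$ conditioned to contain $0$. So \eqref{eq:rho} remains true under this conditioning, which we impose throughout this section.

\subsection{A finite lower bound}

For $U\subseteq[0,h]$ with $0\in U$, define
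\[
 \pi_h(U)=\max\bigl(0,\,1-6\cdot2^{-|U|}\bigr)\prod_{j\in[h+1,2h]\setminus(U+U)}\bigl(1-2^{-e_j}\bigr),
 \qquad e_j=|U\cap[0,j-h-1]|.
\]

We use Harris's inequality \cite{Harris} in the following form. If $E_1,\dots,E_r$ are increasing events determined by countably many independent coin tosses, then $\PP(E_1\cap\dots\cap E_r)\ge\PP(E_1)\cdots\PP(E_r)$.

\begin{lemma}\label{lem:pi}
Given $A\cap[0,h]=U$, the probability that $A+A$ has no gap greater than $h$ is at least $\pi_h(U)$.
\end{lemma}

\begin{proof}
Let $q_j(U)$ be the conditional probability that $j\notin A+A$. For $h<j\le2h$, we have $q_j(U)=0$ if $j\in U+U$. Otherwise $j$ is a gap exactly when $j-u\notin A$ for all $u\in U\cap[0,j-h-1]$, so $q_j(U)=2^{-e_j}$.

For $j=2h+1+2m$ with $m\ge0$, there are $|U|$ representations that need one new element and $m$ that need two. These involve disjoint tosses, so $q_j(U)=2^{-|U|}(3/4)^m$. For $j=2h+2+2m$, the additional representation $j/2+j/2$ halves this value. Hence $\sum_{j>2h}q_j(U)=6\cdot2^{-|U|}$, as in \cite[Proposition 8]{MO}.

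Now apply Harris's inequality to the events $j\in A+A$ for $h<j\le2h$, together with the event that $A+A$ has no gap greater than $2h$.
\end{proof}

Let $g_h(X)$ count the gaps of $X$ in $[0,h]$. Let $\F_h$ be the set of pairs $(U,V)$ of subsets of $[0,h]$, both containing $0$, such that
\[
 g_h(U+U)+g_h(V+V)<2g_h(U+V).
\]
These are the MSTD fringe pairs of order $h$ introduced in \cite{Zhao}. Put
\begin{equation}\label{eq:Q}
 Q_h=4^{-h}\sum_{(U,V)\in\F_h}\pi_h(U)\,\pi_h(V).
\end{equation}

\begin{proposition}\label{prop:Q}
For every $h\ge0$ we have $\rho\ge Q_h$.
\end{proposition}

\begin{proof}
For $(U,V)\in\F_h$, consider the event that $A\cap[0,h]=U$, that $B\cap[0,h]=V$, and that neither $A+A$ nor $B+B$ has a gap greater than $h$. These events are disjoint, and each implies the inequality in \eqref{eq:rho}. By Lemma~\ref{lem:pi} and the independence of $A$ and $B$, each has probability at least $4^{-h}\pi_h(U)\pi_h(V)$.
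\end{proof}

\subsection{Numerical results by hand}

Take $h=8$. The sets in Table~\ref{tab} extend two of the pairs in \cite[Example 2.3]{Zhao}, one of which goes back to \cite{MO}.

\begin{table}[ht]
\centering
\caption{Eight values of $\pi_8$, rounded down.}\label{tab}
\medskip
\begin{tabular}{clcllc}
\toprule
 & & \multicolumn{2}{c}{gaps of $U+U$} & & \\
group & $U$ & in $[0,8]$ & in $[9,16]$ & exponents $e_j$ & $\pi_8(U)$\\
\midrule
I & $\{0,1,3,7\}$ & $5$ & $9,11,12,13,15,16$ & $1,2,3,3,3,4$ & $0.147$\\
 & $\{0,1,3,7,8\}$ & $5$ & $12,13$ & $3,3$ & $0.622$\\
\midrule
II & $\{0,1,2,4,7\}$ & none & $10,12,13,15,16$ & $2,3,4,4,5$ & $0.453$\\
 & $\{0,1,2,4,7,8\}$ & none & $13$ & $4$ & $0.849$\\
\midrule
III & $\{0,2,3,7,8\}$ & $1$ & $12,13$ & $3,3$ & $0.622$\\
\midrule
IV & $\{0,1,2,5,7\}$ & none & $11,13,15,16$ & $3,3,4,5$ & $0.564$\\
 & $\{0,1,2,5,8\}$ & none & $11,12,14,15$ & $3,3,4,4$ & $0.546$\\
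 & $\{0,1,2,5,7,8\}$ & none & $11$ & $3$ & $0.792$\\
\bottomrule
\end{tabular}
\end{table}

Choose $U$ from group I and $V$ from group II, or $U$ from group III and $V$ from group IV. Then $g_8(U+U)+g_8(V+V)=1$ and $6\notin U+V$, so both $(U,V)$ and $(V,U)$ lie in $\F_8$. Adding the weights within each group gives
\[
 \rho\ge Q_8\ge\frac{2}{4^8}\,(0.769\cdot1.302+0.622\cdot1.902)>6.6\times10^{-5}.
\]

\subsection{Numerical results by machine}

To obtain the constant in Theorem~\ref{thm:main}, we show that the sum evaluated in \cite[Section 3]{Zhao} is at most $Q_{37}$. We first state that sum in our notation.

Call $(P,R)\in\F_k$ \emph{minimal} if there is no $k'<k$ such that its restriction to $[0,k']$ lies in $\F_{k'}$ and both $P+P$ and $R+R$ contain $[k'+1,k]$. Given $P$ and $k\le20$, let $E_m$ be the event that $A\cap[0,k]=P$ and $[k+1,m]\subseteq A+A$. Put
\[
 \sigma_-(P;k)=\PP(E_{37})-\sum_{j>37}\PP\bigl(E_{m(k)}\text{ and }j\notin A+A\bigr),
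\]
where $m(k)=30$ for $k\le10$ and $m(k)=k+10$ otherwise. We read a negative value as zero, as one must before multiplying lower bounds, although \cite{Zhao} does not comment on this. The total reported in \cite[Table 1]{Zhao}, from a calculation in exact rational arithmetic, is
\begin{equation}\label{eq:data}
 \sum_{k\le20}\ \sum_{\substack{(P,R)\in\F_k\\ \text{minimal}}}\sigma_-(P;k)\,\sigma_-(R;k)>4.286\times10^{-4}.
\end{equation}
This is the one statement that we take from \cite{Zhao}. We have neither rerun nor inspected the program.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given \eqref{eq:data}]
Extend a minimal pair $(P,R)\in\F_k$, by adding elements of $[k+1,37]$, to all pairs $(U,V)$ such that $U+U$ and $V+V$ contain $[k+1,37]$. These pairs lie in $\F_{37}$. By minimality, none arises from two different minimal pairs. Their contribution to $Q_{37}$ is $w(P)w(R)$, where $w(P)=2^{-37}\sum_U\pi_{37}(U)\ge0$ and $U$ runs over the extensions of $P$.

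The values of $q_j$ found in Lemma~\ref{lem:pi} give $\pi_{37}(U)\ge1-\sum_{j>37}q_j(U)$. Since $E_{37}\subseteq E_{m(k)}$, summing over $U$ gives $w(P)\ge\sigma_-(P;k)$. By Proposition~\ref{prop:Q} and \eqref{eq:data}, we conclude that $\rho\ge Q_{37}>4.28\times10^{-4}$.
\end{proof}

\section{Extension to prescribed numbers of missing sums and differences}\label{sec:gen}

We return to the unconditioned sets $A$ and $B$. Proposition~\ref{prop:join} already covers convergence, so the remaining issue is positivity. We first exhibit a pair of infinite fringes for each possible value of $\lambda_\infty$.

\begin{lemma}\label{lem:example}
For integers $s\ge0$ and $t\ge1$, let
\[
 X=[0,t]\cup[2t,3t]\cup[6t+s+1,\infty),\qquad Y=[0,2t]\cup\{4t\}\cup[6t,\infty).
\]
Then $g(X+X)=s$, $g(Y+Y)=0$, and $g(X+Y)=t-1$.
\end{lemma}

\begin{proof}
Adding the intervals gives
\[
 X+X=[0,6t]\cup[6t+s+1,\infty),\qquad Y+Y=\NN,\qquad X+Y=[0,5t]\cup[6t,\infty).\qedhere
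\]
\end{proof}

To pass from one example to a positive probability, we fix a long initial segment of it. This is the method of \cite{MO,Hegarty}; see also \cite[Appendix B]{Khan}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Define $\rho^{s,d}=\PP\bigl(\lambda_\infty=(s,d)\bigr)$. This is a probability distribution on $\NN^2$, and it vanishes for odd $d$. The stated estimate follows from Proposition~\ref{prop:join}, because
\[
 \bigl|\PP(\lambda(S_n)\in\Lambda)-\PP(\lambda_\infty\in\Lambda)\bigr|\le\PP\bigl(\lambda(S_n)\ne\lambda_\infty\bigr).
\]

Now let $d$ be even, and take $X$ and $Y$ from Lemma~\ref{lem:example} with $t=d/2+1$. Both contain $[c,\infty)$, where $c=6t+s+1$. For $N\ge2c$, condition on the event that $A$ and $B$ agree with $X$ and $Y$ on $[0,N]$. This event has positive probability. On it, the gaps of $A+A$, $B+B$, and $A+B$ in $[0,N]$ are exactly those of $X+X$, $Y+Y$, and $X+Y$.

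For $j>N$, there are more than $j/2-c$ representations $j=i+(j-i)$ with $c\le i\le j/2$. In each of the three sumsets they are still independent, and each is realized with probability at least $1/4$. So the conditional probability of any further gap is at most $3\sum_{j>N}\theta^{j-2c}$. This is less than $1$ for large $N$, and hence $\rho^{s,d}>0$.
\end{proof}

\section{Concluding discussion}\label{sec:end}

Convergence follows from one coupling and one union bound. It needs none of the rich, semi-rich, affluent, or quasi-affluent sets of \cite{Zhao}. Minimal fringe pairs appear above only to describe the published computation. Harris's inequality gives a closed formula in place of Zhao's series of tail estimates, and Lemma~\ref{lem:example} replaces both of Hegarty's constructions. Since the error in Theorem~\ref{thm:gen} is explicit, counting the MSTD subsets of one long enough interval determines $\rho$ to any given precision.

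Two questions remain.
\begin{enumerate}
\item Can $\rho>4.28\times10^{-4}$ be proved without a machine? Simulations suggest that $\rho\approx4.5\times10^{-4}$ \cite{MO}, so such a proof would have to account for about $95\%$ of all MSTD sets.
\item What is the true order of $\rho_n-\rho$, and is its sign eventually constant?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Harris}
T.~E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HMP}
S.~Harvey-Arnold, S.~J. Miller, and F.~Peng, \emph{Distribution of missing differences in diffsets}, arXiv:2001.08931.

\bibitem{HDM}
F.~He, K.~Daniewski, and S.~J. Miller, \emph{Generating and generalizing MSTD sets through Markov processes}, arXiv:2610.08394.

\bibitem{Hegarty}
P.~V. Hegarty, \emph{Some explicit constructions of sets with more sums than differences}, Acta Arith. \textbf{130} (2007), 61--77.

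\bibitem{Inglis}
T.~C. Inglis, \emph{Distributions of missing sums and differences}, arXiv:1204.4938.

\bibitem{Khan}
T.~Khan, \emph{An explicit construction of large families of MSTD sets}, arXiv:2611.23338.

\bibitem{LMO}
O.~Lazarev, S.~J. Miller, and K.~O'Bryant, \emph{Distribution of missing sums in sumsets}, Exp. Math. \textbf{22} (2013), 132--156.

\bibitem{MO}
G.~Martin and K.~O'Bryant, \emph{Many sets have more sums than differences}, Additive Combinatorics, CRM Proc. Lecture Notes, vol.~43, Amer. Math. Soc., 2007, pp.~287--305.

\bibitem{Zhao}
Y.~Zhao, \emph{Sets characterized by missing sums and differences}, J. Number Theory \textbf{131} (2011), 2107--2134; arXiv:0911.2292.

\end{thebibliography}

\end{document}
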